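\documentclass[12pt]{article}
\usepackage[letterpaper, left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{natbib}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Iteration Lengths and Cutoff Profiles for Independence Metropolis-Hastings: A Short Proof by Conditioning on the Proposals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Brown's necessary and sufficient condition for the sample mean of an independence Metropolis-Hastings chain to converge in high dimensions, and of his logarithmic cutoff and Gaussian cutoff profile. The hypotheses and conclusions are unchanged. We condition on the event that no proposal has a large importance weight. Given this event, the chain is exactly an independence sampler with bounded weight, and a geometric series bounds its mean squared error from any start. This one step replaces the auxiliary process, the split-chain coupling and the density drift argument of the original proof.
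\end{abstract}

\section{Introduction}

The independence Metropolis-Hastings (IMH) algorithm \citep{hastings, tierney} turns independent draws from a proposal distribution into a Markov chain whose averages estimate integrals under a target distribution. In high dimensions the proposal and target are often nearly singular, and one needs to know how long the chain must run. For importance sampling, \citet{cd} showed that the logarithm of the required sample size is roughly the relative entropy, provided that the log weight is concentrated. \citet{brown} recently proved that the same is true of IMH, found the shape of the transition, and gave an exact criterion for convergence.

To state the problem, let $\Pi$ be a target and $\Q$ a proposal, and let $(X_t)_{t \ge 0}$ be the IMH chain with $X_0 \sim \Q$. Write $\mu(f) = \int f \, d\mu$. For $T$ in the positive integers $\Z_+$, the risk is
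\begin{equation}
R_T(\Q, \Pi) = \sup_{\norm{f}_\infty \le 1} \E \left| A_T(f) - \Pi(f) \right|,
\qquad
A_T(f) = \frac{1}{T} \sum_{t=0}^{T-1} f(X_t),
\label{eq:risk}
\end{equation}
with $f$ ranging over Borel functions. The question is how \eqref{eq:risk} behaves along a sequence $(\Q_n, \Pi_n, T_n)$, where $n$ may be a dimension or a sample size.

Our contribution is a simpler proof of the two main theorems of \citet{brown}. The work in the original proof lies in an upper bound on the risk, and it has three parts. A variance bound is proved for an auxiliary process with a specially chosen initial law. A split-chain coupling transfers this bound to the actual process. A drift recursion for the marginal densities then controls the time spent at large weights. We instead condition on all $T$ proposals having small weight. There are then no visits to large weights to control, and the conditioned chain contracts in the supremum norm, so its initial law does not matter. Section~\ref{section:background} sets up the chain. Section~\ref{section:main} states and proves the theorems without using any outside result on Markov chain convergence. Section~\ref{section:applications} comments on the applications.

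Several ingredients come from earlier work. The minorization of IMH under a bounded weight is classical \citep{tierney, liu, mt}, and its use to obtain a contraction goes back to Doeblin. Truncating the weight at a level comparable to the sample size is the method of \citet{cd}. Our lower bound is the one in \citet[Theorem 3]{brown}. The restricted kernel and its minorization also appear in his proof, and he uses the event that all proposals avoid a set in his study of diagnostics \citep[Theorem 8]{brown}. What we add is the observation that conditioning on this event gives the upper bound as well. Localizing a chain to a good set is a familiar device \citep{yr, bo}. For IMH with unbounded weights, \citet{rr}, \citet{djkw}, \citet{da} and \citet{spj} bound the error of the marginal distribution, rather than that of the sample mean.

\section{Background and Motivation}
\label{section:background}

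Let $\Pi \ll \Q$ be probability measures on a Borel space $\X$, and fix a version $w : \X \to [0, \infty)$ of the importance weight $d\Pi / d\Q$. The acceptance probability is $\alpha(x, y) = 1 \wedge \{ w(y) / w(x) \}$ when $w(x) > 0$, and $\alpha(x, y) = 1$ when $w(x) = 0$. In both cases,
\begin{equation}
w(x) \alpha(x, y) = w(x) \wedge w(y),
\qquad
\alpha(x, y) \ge \frac{w(y)}{u} \quad \text{if } u > 0 \text{ and } w(x), w(y) \le u.
\label{eq:alpha}
\end{equation}
We build the chain from proposals $Y_0, Y_1, \ldots \sim \Q$ and uniform variables $U_1, U_2, \ldots$ on $(0,1)$, all independent, by setting
\begin{equation}
X_0 = Y_0,
\qquad
X_t =
\begin{cases}
Y_t, & U_t \le \alpha(X_{t-1}, Y_t), \\
X_{t-1}, & \text{otherwise}.
\end{cases}
\label{eq:chain}
\end{equation}

Conditioning a Markov chain to stay in a set usually changes its dynamics in a complicated way. Here we can condition the proposals instead. They remain independent and identically distributed, and the rule \eqref{eq:chain} is untouched.

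\section{Convergence Criterion and Cutoff Profile}
\label{section:main}

For each $n \in \Z_+$, let $\Pi_n$, $\Q_n$ and $w_n$ be as above, on a space $\X_n$ that may depend on $n$. The first result is the convergence criterion.

\begin{theorem}[{\citealp[Theorem 1]{brown}}]
\label{theorem:criterion}
Let $T_n \to \infty$. Then $R_{T_n}(\Q_n, \Pi_n) \to 0$ if and only if $\Pi_n(w_n > \delta T_n) \to 0$ for every $\delta \in (0, 1)$.
\end{theorem}

The second result locates the transition. Write $\Ent_n = \Pi_n(\log w_n)$ for the relative entropy and $\Phi$ for the standard Gaussian distribution function. For $\e \in (0, 2)$, put
\[
T_\e(\Q_n, \Pi_n) = \inf \{ T \in \Z_+ : R_T(\Q_n, \Pi_n) \le \e \},
\qquad \inf \varnothing = \infty.
\]

\begin{theorem}[{\citealp[Theorem 2]{brown}}]
\label{theorem:cutoff}
Suppose that each $\Ent_n$ is finite and $\Ent_n \to \infty$.
\begin{enumerate}
\item[(i)] If $\log(w_n) / \Ent_n \to 1$ in $\Pi_n$ probability, then for every $\e \in (0, 2)$,
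\[
\frac{\log T_\e(\Q_n, \Pi_n)}{\Ent_n} \to 1.
\]
\item[(ii)] Suppose that $\sigma_n^2 = \Var_{\Pi_n}(\log w_n) \in (0, \infty)$, that $\sigma_n \to \infty$, and that $Z_n = (\log w_n - \Ent_n) / \sigma_n$ converges weakly to $N(0, 1)$ under $\Pi_n$. Then for every $z \in \R$, with $T_n(z) = 1 \vee \lfloor \exp(\Ent_n + z \sigma_n) \rfloor$,
\[
R_{T_n(z)}(\Q_n, \Pi_n) \to 2 (1 - \Phi(z)).
\]
\end{enumerate}
\end{theorem}

Both theorems follow from one estimate.

\begin{theorem}
\label{theorem:bounds}
For $T \in \Z_+$, $u > 0$ and $B = \{ w > u \}$,
\[
2 \Pi(B) (1 - \Q(B))^T
\le R_T(\Q, \Pi)
\le 2 \Pi(B) + 2 T \Q(B) + \sqrt{8u / T}.
\]
\end{theorem}

\begin{proof}
Let $C = \{ w \le u \}$ and $G = \{ Y_0, \ldots, Y_{T-1} \in C \}$. Then
\[
\Prob(G) = (1 - \Q(B))^T \ge 1 - T \Q(B).
\]
On $G$ the states $X_0, \ldots, X_{T-1}$ lie in $C$, so the function $f = I_B - I_C$ has $|A_T(f) - \Pi(f)| = 2 \Pi(B)$. This proves the lower bound.

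For the upper bound we may assume $\Pi(C) > 0$, because the risk is at most $2$. Let $\Pi_C = \Pi(\cdot \mid C)$ and $\Q_C = \Q(\cdot \mid C)$. Given $G$, the proposals $Y_0, \ldots, Y_{T-1}$ are independent with law $\Q_C$, and they are still independent of the uniforms. So given $G$, the sequence $X_0, \ldots, X_{T-1}$ is a Markov chain on $C$ with kernel
\[
\K(x, dy) = \alpha(x, y) \Q_C(dy) + \left( 1 - \int_C \alpha(x, y') \Q_C(dy') \right) \delta_x(dy).
\]
By \eqref{eq:alpha}, the measure $\Pi_C(dx) \alpha(x, y) \Q_C(dy)$ is symmetric, so $\Pi_C \K = \Pi_C$. Also by \eqref{eq:alpha}, for $x \in C$,
\[
\K(x, dy) \ge \frac{w(y)}{u} I_C(y) \Q(dy) = \lambda \Pi_C(dy),
\qquad \lambda = \frac{\Pi(C)}{u}.
\]
Thus $\K(x, \cdot) - \lambda \Pi_C$ is a nonnegative measure of mass $1 - \lambda$. It follows that if $g$ is bounded on $C$ and $\Pi_C(g) = 0$, then $\norm{\K g}_\infty \le (1 - \lambda) \norm{g}_\infty$ and $\Pi_C(\K g) = 0$.

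Fix $\norm{f}_\infty \le 1$ and iterate this contraction from $g = f - \Pi_C(f)$, for which $\norm{g}_\infty \le 2$. For $0 \le s \le t < T$,
\[
\E[ g(X_s) g(X_t) \mid G ]
= \E[ g(X_s) \, \K^{t-s} g(X_s) \mid G ]
\le 4 (1 - \lambda)^{t-s}.
\]
Summing the geometric series gives $\E[ A_T(g)^2 \mid G ] \le 8 / (\lambda T)$. Using Cauchy-Schwarz on $G$ and $|A_T(g)| \le 2$ on $G^c$, we get
\[
\E |A_T(g)| \le \sqrt{ \frac{8u}{T \Pi(C)} } + 2 T \Q(B).
\]
Finally,
\[
A_T(f) - \Pi(f) = \Pi(C) A_T(g) + \int_B \{ A_T(f) - f(x) \} \Pi(dx),
\]
and the integral is at most $2 \Pi(B)$ in absolute value. The upper bound follows because $\Pi(C) \le 1$.
\end{proof}

The corresponding intermediate bound in \citet[Theorem 3]{brown} has the term $2 \int_B T \wedge \{ w / \Pi(C) \} \, d\Q$ in place of $2 T \Q(B)$, which can be smaller for a given $T$. We do not reprove that refinement. The next lemma, a variant of \citet[Lemma 4]{brown}, shows that Theorems~\ref{theorem:criterion} and~\ref{theorem:cutoff} do not need it.

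\begin{lemma}
\label{lemma:limit}
Let $T_n$ be any sequence in $\Z_+$ and let $p \in [0, 1]$. If $\Pi_n(w_n > c T_n) \to p$ for every $c > 0$, then $R_{T_n}(\Q_n, \Pi_n) \to 2p$.
\end{lemma}

\begin{proof}
Fix $\delta \in (0, 1)$ and let $B_n = \{ w_n > \delta T_n \}$. Theorem~\ref{theorem:bounds} and Bernoulli's inequality give
\[
\left| R_{T_n}(\Q_n, \Pi_n) - 2 \Pi_n(B_n) \right| \le 2 T_n \Q_n(B_n) + \sqrt{8 \delta}.
\]
Moreover,
\[
T_n \Q_n(B_n)
= \int_{B_n} \frac{T_n}{w_n} \, d\Pi_n
\le \frac{1}{\delta} \, \Pi_n\left( \delta T_n < w_n \le \frac{T_n}{\delta} \right) + \delta,
\]
and the probability on the right tends to $p - p = 0$. Hence
\[
\limsup_{n \to \infty} | R_{T_n}(\Q_n, \Pi_n) - 2p | \le 2 \delta + \sqrt{8 \delta}.
\]
Now let $\delta \downarrow 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
Sufficiency is Lemma~\ref{lemma:limit} with $p = 0$. For necessity, Markov's inequality gives $\Q_n(w_n > \delta T_n) \le 1 / (\delta T_n)$. So once $\delta T_n > 1$, Theorem~\ref{theorem:bounds} yields
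\[
R_{T_n}(\Q_n, \Pi_n) \ge 2 \Pi_n(w_n > \delta T_n) \left( 1 - \frac{1}{\delta T_n} \right)^{T_n}.
\]
The last factor tends to $e^{-1/\delta} > 0$. If the risk tends to zero, then so does $\Pi_n(w_n > \delta T_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:cutoff}]
(i) Fix $\delta \in (0, 1)$. Let $T_n^+ = \lceil e^{(1 + \delta) \Ent_n} \rceil$, and let $T_n^-$ minimize $R_T(\Q_n, \Pi_n)$ over the integers $1 \le T \le e^{(1 - \delta) \Ent_n}$. By hypothesis, Lemma~\ref{lemma:limit} applies to $T_n^+$ with $p = 0$ and to $T_n^-$ with $p = 1$. The two risks therefore tend to $0$ and $2$, and for all large $n$,
\[
e^{(1 - \delta) \Ent_n} < T_\e(\Q_n, \Pi_n) \le \lceil e^{(1 + \delta) \Ent_n} \rceil.
\]
Take logarithms, divide by $\Ent_n$, and let $n \to \infty$ and then $\delta \downarrow 0$.

(ii) Let $a_n = \exp(\Ent_n + z \sigma_n)$. It is bounded away from zero, because
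\[
a_n \ge \int_{\{ w_n \le a_n \}} w_n \, d\Q_n = \Pi_n(Z_n \le z) \to \Phi(z) > 0.
\]
Hence $\log T_n(z) = \log a_n + O(1)$. Since $\sigma_n \to \infty$ and $\Phi$ is continuous, for every $c > 0$,
\[
\Pi_n(w_n > c T_n(z)) = \Pi_n\left( Z_n > z + O(1 / \sigma_n) \right) \to 1 - \Phi(z).
\]
Lemma~\ref{lemma:limit} with $p = 1 - \Phi(z)$ finishes the proof.
\end{proof}

\section{Applications}
\label{section:applications}

The applications in \citet[Section 4]{brown} can now be based on the argument above. His Gaussian mean and variance mismatch examples are direct instances of Theorem~\ref{theorem:cutoff}.

His result for Bayesian logistic regression with a Laplace proposal uses the general theory only through his Lemma 4. That lemma assumes, for some $L_n \to \infty$, that
\[
\Pi_n(w_n / T_n \le 1 / L_n) \to h,
\qquad
\Pi_n(1 / L_n \le w_n / T_n \le L_n) \to 0,
\]
and concludes that the risk tends to $2(1 - h)$. Any fixed $c > 0$ eventually lies between $1 / L_n$ and $L_n$, so these assumptions give $\Pi_n(w_n > c T_n) \to 1 - h$. Lemma~\ref{lemma:limit} therefore contains his lemma. The posterior approximation used to verify the assumptions is a separate matter, which we leave unchanged.

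\section{Artificial Intelligence Usage Statement}

An artificial intelligence system produced the proofs and text of this note. Theorems~\ref{theorem:criterion} and~\ref{theorem:cutoff} are due to \citet{brown}, and the other borrowed ideas are credited in the introduction.

\end{document}
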